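\documentclass[reqno]{amsart}

\usepackage{amssymb}

\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Nonsingular solutions of the SPE]{A sharp nonsingularity condition\\ for the short pulse equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A sharp conserved bound on the slope of any $H^2$ solution of the short pulse equation is derived from the spectral problem of the sine-Gordon equation. The bound gives global existence for a class of large data, the exact condition for multi-pulse solutions to be nonsingular for all phases, which corrects a conjecture of Matsuno, and the orbital stability of every nonsingular Sakovich--Sakovich pulse.
\end{abstract}

\maketitle

The short pulse equation (SPE)
\begin{equation}
	u_{xt} = u + \tfrac{1}{6} \left( u^3 \right)_{xx}
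	\label{spe}
\end{equation}
is the model proposed by Sch\"{a}fer and Wayne \cite{SW} for optical pulses only a few cycles long, to which the nonlinear Schr\"{o}dinger equation (NLSE) no longer applies. A solution of the SPE can represent a light pulse only while it is single-valued and has a finite slope, and a smooth initial profile may lose these properties in finite time. It is therefore important to know which solutions keep them.

The SPE is integrable \cite{R,SS1}. It is related to the sine-Gordon equation (SGE) $z_{yt} = \sin z$ by the transformation \cite{SS1,SS2}
\begin{equation}
	u = z_t , \quad x_y = \cos z , \quad x_t = - \tfrac{1}{2} z_t^2 , \quad \text{so that} \quad u_x = \tan z .
	\label{tr}
\end{equation}
Thus $y$ is the arc length of the graph of $u$, $z$ is its angle of inclination, and a singularity appears when $|z|$ reaches $\frac{\pi}{2}$. Sakovich and Sakovich \cite{SS2} applied \eqref{tr} to the breather
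\begin{equation}
	z = - 4 \arctan \left( \tan \theta \, \frac{\sin \bigl( (y-t) \cos \theta \bigr)}{\cosh \bigl( (y+t) \sin \theta \bigr)} \right) , \quad m = \sin \theta ,
	\label{br}
\end{equation}
and obtained the pulse solution of the SPE, which is nonsingular if and only if $m < m_{\mathrm{cr}} = \sin \frac{\pi}{8}$.

Matsuno \cite{M1,M2} then constructed the solutions which describe $M$ interacting pulses with parameters $\theta_1 , \dotsc , \theta_M$, and proposed
\begin{equation}
	\tan \theta_1 + \dots + \tan \theta_M < \sqrt{2} - 1
	\label{mat}
\end{equation}
as the expected condition for their nonsingularity. This conjecture is still in use \cite{K}. For general data in the Sobolev space $H^2$, Pelinovsky and Sakovich \cite{PS} used the conserved quantities
\begin{equation}
	\begin{gathered}
	E_0 = \int u^2 \, dx , \qquad E_1 = \int \bigl( \sqrt{1 + u_x^2} - 1 \bigr) dx = \int ( 1 - \cos z ) \, dy , \\
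	E_2 = \int u_{xx}^2 \left( 1 + u_x^2 \right)^{-5/2} dx = \int z_y^2 \, dy
	\end{gathered}
	\label{en}
\end{equation}
to prove global existence when $E_1 E_2 < \frac{1}{8}$, and they left the stability of the pulses as a problem. For the pulse solution $E_1 E_2 = 128 m^2$, so their condition covers only $m < \frac{1}{32}$. Sufficient conditions for wave breaking were found in \cite{LPS} and, in spectral terms, in \cite{BSZ}.

In the present paper, we extend the condition $m < m_{\mathrm{cr}}$ from one family of solutions to all $H^2$ data. We find a conserved quantity $\Theta$, equal to $4 \arcsin m$ for \eqref{br}, such that $|z| \le \Theta$. We prove that $\Theta < \frac{\pi}{2}$ implies global existence and that this threshold cannot be raised. We then replace \eqref{mat}, which turns out to be insufficient, by the exact condition, and prove that the nonsingular pulses are stable. The closest bounds known to us are the maximal amplitude formulas for multi-soliton \cite{AM} and finite-gap \cite{BT} solutions of the NLSE, and for the derivative $z_y$ of finite-gap solutions of the SGE \cite{W}. They estimate the potential of the spectral problem on finite-dimensional families, whereas we have to estimate its integral $z$ in the presence of arbitrary radiation.

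We begin with the Lax pair $\psi_y = U \psi$, $\psi_t = V \psi$ of the SGE \cite{AKNS}, written as
\begin{equation}
	U = \frac{p \sigma + z_y J}{2} , \quad V = \frac{R(z) \sigma}{2p} , \quad
	\sigma = \begin{pmatrix} 1 & 0 \\ 0 & -1 \end{pmatrix} , \quad
	J = \begin{pmatrix} 0 & -1 \\ 1 & 0 \end{pmatrix} ,
	\label{lax}
\end{equation}
where $R(z) = e^{zJ}$ is the rotation through the angle $z$. For the moment $t$ is fixed and $z(y)$ is any real function in $H^1$. We write $p = r e^{i \alpha}$ with $|\alpha| < \frac{\pi}{2}$, and $\kappa = \Re p$. The $L^2$ norm is denoted by $\| \cdot \|$, and $| \cdot |$ is the Euclidean norm of a vector or the operator norm of a matrix.

The Jost solution $\psi^- = e^{py/2} f$ of $\psi_y = U \psi$ is defined by
\begin{equation}
	f_1 = 1 - \frac{1}{2} \int_{-\infty}^y z_y f_2 \, ds , \qquad
	f_2 = \frac{1}{2} \int_{-\infty}^y e^{-p(y-s)} z_y f_1 \, ds .
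	\label{vol}
\end{equation}
By Young's inequality, the function $\frac{1}{4} |z_y(y)| \int_{-\infty}^y e^{-\kappa(y-s)} |z_y(s)| \, ds$ has integral at most $E_2 / 4 \kappa$. Hence the $n$th term of the iteration series for $f_1$ is bounded by $( E_2 / 4 \kappa )^n / n!$. It follows that \eqref{vol} has a unique bounded solution, which is analytic in $p$, is real for real $p$, and depends continuously on $z_y \in L^2$, locally uniformly in $p$. Since $f \to (1,0)^T$ as $y \to - \infty$ and
\begin{equation}
	\left( |f|^2 \right)_y = - 2 \kappa |f_2|^2 \le 0 ,
	\label{mon}
\end{equation}
we have $|f| \le 1$. Then \eqref{vol} gives $|f_1 - 1| \le E_2 / 4 \kappa$ and $|f_2|^2 \le E_2 / 8 \kappa$.

To study small $p$, we pass to $\chi = R(-z/2) f$. It satisfies $\chi_y = \frac{p}{2} \bigl( R(-z) \sigma - I \bigr) \chi$, that is,
\begin{equation}
	\begin{split}
	\chi_1 & = 1 - \frac{p}{2} \int_{-\infty}^y \bigl[ (1 - \cos z) \chi_1 + \chi_2 \sin z \bigr] ds , \\
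	\chi_2 & = \frac{p}{2} \int_{-\infty}^y e^{-p(y-s)} \bigl[ (1 - \cos z) \chi_2 - \chi_1 \sin z \bigr] ds .
	\end{split}
	\label{vol0}
\end{equation}
The last bracket does not exceed $|z|$ in modulus, because $|\chi| \le 1$. Therefore $\| \chi_2 \| \le r \| z \| / 2 \kappa$, $|\chi_2|^2 \le r^2 \| z \|^2 / 8 \kappa$ and $|\chi_1 - 1| \le r^2 \| z \|^2 / 2 \kappa$.

The second Jost solution is $\psi^+ = e^{-py/2} g$, where $g(y) = J \hat f (-y)$ and $\hat f$ solves \eqref{vol} for the reflected profile $z(-y)$. Thus $|g| \le 1$, and $g \to (0,1)^T$ as $y \to + \infty$. Let $N(y,p)$ be the matrix with columns $f$ and $g$. The inverse transmission coefficient
\[
	a(p) = \det N = f_1 (+\infty) = \chi_1 (+\infty)
\]
is independent of $y$ and satisfies $|a| \le 1$ and $a(\bar p) = \overline{a(p)}$. Our estimates give
\begin{gather}
	N = I + O ( r^{-1/2} ) \ \text{ as } r \to \infty , \qquad N = R(z/2) + O ( r^{1/2} ) \ \text{ as } r \to 0 ,
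	\label{ends} \\
	|1 - a(p)| \le \frac{1}{\cos \alpha} \min \left( \frac{E_2}{4r} , \frac{r \| z \|^2}{2} \right) ,
	\label{aest}
\end{gather}
where \eqref{ends} is uniform in $y$ and in each sector $|\alpha| \le \alpha_0 < \frac{\pi}{2}$. For real $p = r \to \infty$, \eqref{vol} shows that $r f_2 \to \frac{1}{2} z_y$ in $L^2$. For real $p = r \to 0$, we have $\| \chi_2 \| \to 0$, since convolution with $r e^{-ry}$, $y > 0$, tends to zero strongly in $L^2$ by Plancherel's theorem. Consequently,
\begin{equation}
	\lim_{r \to \infty} r \bigl( 1 - a(r) \bigr) = \tfrac{1}{4} E_2 , \qquad
	\lim_{r \to 0} r^{-1} \bigl( 1 - a(r) \bigr) = \tfrac{1}{2} E_1 .
	\label{lim}
\end{equation}

At a zero of $a$, the solutions $\psi^-$ and $\psi^+$ are proportional and decay at both ends. Positive zeros correspond to kinks. We call $z$ \emph{kink-free} if $a$ has no positive zeros, so that $0 < a(r) \le 1$. Every profile with $|z| < \frac{\pi}{2}$ is kink-free. Indeed, a real solution of $\psi_y = U \psi$ with $p = r > 0$ obeys
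\[
	\bigl( \psi^T R(z) \sigma \psi \bigr)_y = r |\psi|^2 \cos z ,
\]
and so it cannot decay at both ends unless it is zero. In particular, the angle $z$ of any $u \in H^2$ is kink-free.

Now let $z$ be kink-free, and consider the scalar analytic function
\begin{equation}
	F(y,p) = v^* N v = \tfrac{1}{2} \bigl[ f_1 + g_2 + i ( f_2 - g_1 ) \bigr] , \qquad v = \tfrac{1}{\sqrt{2}} (1,-i)^T .
	\label{F}
\end{equation}
By \eqref{ends}, $F$ tends to $1$ at $p = \infty$ and to $e^{iz/2}$ at $p = 0$. Its modulus is controlled by $a$ alone:
\begin{equation}
	|F(y,p)|^2 \le 1 + \sqrt{1 - |a(p)|^2} , \qquad |F(y,r)|^2 \ge a(r) \ \text{ for } r > 0 .
	\label{two}
\end{equation}
To get the first inequality, note that the singular values $s_1 \ge s_2$ of $N$ satisfy $s_1^2 + s_2^2 = |f|^2 + |g|^2 \le 2$ and $s_1 s_2 = |a|$, and that $|F| \le s_1$. The second follows from the identity $4 |F|^2 = 4 \det N + ( f_1 - g_2 )^2 + ( f_2 + g_1 )^2$, valid for real $N$.

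Let $\Delta (\alpha)$ be the increment of $\arg F$ along the ray $\arg p = \alpha$ from $\infty$ to $0$, defined when this ray contains no zeros of $F$. We claim that
\begin{equation}
	\Delta (0) = \tfrac{1}{2} z(y) .
	\label{inc}
\end{equation}
By \eqref{ends} and \eqref{two}, $F(y,r)$ is continuous and nonzero on $\mathbb{R} \times [0,\infty]$. Hence $\Delta (0) - z/2$ is a continuous function of $y$ with values in $2 \pi \mathbb{Z}$. As $y \to + \infty$, we have $\Re F \to \frac{1}{2} ( 1 + a(r) )$ locally uniformly in $r$, while $F$ is close to $1$ for small and for large $r$ by \eqref{ends}. Thus $\Re F > 0$ on the whole positive axis when $y$ is large, and \eqref{inc} follows.

Next we use Littlewood's form of Jensen's formula \cite[\S 3.8]{T}, which in our setting is obtained as follows. Fix $y$ and put
\[
	L(\alpha) = \int_0^\infty \ln \bigl| F ( y , r e^{i \alpha} ) \bigr| \, \frac{dr}{r} .
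\]
By \eqref{ends}, $F$ has finitely many zeros in each sector $|\alpha| \le \alpha_0$, and $L$ is finite and continuous. On a ray without zeros, the Cauchy--Riemann equation $\partial_\alpha \ln |F| = - r \partial_r \arg F$ gives $L'(\alpha) = \Delta (\alpha)$; differentiation under the integral is justified by \eqref{ends} and Cauchy's estimates. By the argument principle, $\Delta$ increases by $2 \pi$ for each zero which the ray passes as $\alpha$ grows. So $L$ is convex, and \eqref{inc} yields $L ( \pm \alpha ) - L(0) \ge \pm \alpha z / 2$. Choosing the sign of $z$ and applying \eqref{two}, we obtain
\begin{equation}
	|z(y)| \le \Theta_\alpha := \frac{1}{\alpha} \int_0^\infty \ln \frac{1 + \sqrt{1 - | a ( r e^{i \alpha} ) |^2}}{a(r)} \, \frac{dr}{r} , \qquad 0 < \alpha < \frac{\pi}{2} .
	\label{tha}
\end{equation}

We can let $\alpha \to \frac{\pi}{2}$ here. By \eqref{aest} and Cauchy's theorem, for $s = \pm \frac{1}{2}$,
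\[
	\int_0^\infty \bigl( 1 - a ( r e^{i \alpha} ) \bigr) r^{s-1} dr = e^{-i s \alpha} \int_0^\infty \bigl( 1 - a(r) \bigr) r^{s-1} dr .
\]
Since $1 - |a|^2 \le 2 \Re (1 - a)$, the integrals $\int_0^\infty ( 1 - | a ( r e^{i \alpha} ) |^2 ) r^{s-1} dr$ are bounded uniformly in $\alpha$. By the Cauchy--Schwarz inequality, the part of $\int \sqrt{1 - |a|^2} \, dr / r$ outside $[ \rho^{-1} , \rho ]$ is then $O ( \rho^{-1/4} )$, uniformly in $\alpha$. Inside this interval we use bounded convergence, because the bounded analytic function $a$ has nontangential limits $a(ik)$ for almost all $k$. We arrive at our main inequality.

\smallskip
\noindent\emph{Every kink-free $z \in H^1$ satisfies
\begin{equation}
	\max_y |z(y)| \le \Theta := \frac{2}{\pi} \int_0^\infty \ln \frac{1 + \beta (k)}{a(k)} \, \frac{dk}{k} , \qquad \beta (k) = \sqrt{1 - |a(ik)|^2} ,
	\label{main}
\end{equation}
and $\Theta = \lim_{\alpha \to \pi/2} \Theta_\alpha$ is finite.}
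\smallskip

No weighted decay of $z$ and no genericity of the spectrum has been assumed. To see the meaning of $\Theta$, let
\begin{equation}
	p_j = r_j ( \sin \theta_j + i \cos \theta_j ) , \qquad 0 < \theta_j < \tfrac{\pi}{2} ,
	\label{pj}
\end{equation}
be the zeros of $a$ in the first quadrant, repeated according to multiplicity. The canonical factorization of bounded analytic functions \cite[Ch.~II]{G} gives
\begin{equation}
	- \ln a(r) = \sum_j \ln \frac{r^2 + 2 r r_j \sin \theta_j + r_j^2}{r^2 - 2 r r_j \sin \theta_j + r_j^2} + \frac{2}{\pi} \int_0^\infty \frac{r \, d \nu (k)}{r^2 + k^2} ,
	\label{fac}
\end{equation}
where $d \nu = - \ln |a(ik)| \, dk + d \nu_s$ and $\nu_s$ is a nonnegative singular measure. Terms proportional to $r$ and $1/r$ are excluded by \eqref{aest}. The integral of the $j$th term against $dr/r$ equals $2 \pi \theta_j$, since it vanishes at $\theta_j = 0$ and its derivative in $\theta_j$ is $2 \cos \theta_j \int_{-\infty}^\infty ( s^2 + 2 s \sin \theta_j + 1 )^{-1} ds = 2 \pi$. The last term of \eqref{fac} contributes $\int d \nu / k$. Therefore
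\begin{equation}
	\Theta = 4 \sum_j \theta_j + \frac{2}{\pi} \int_0^\infty \artanh \beta (k) \, \frac{dk}{k} + \frac{2}{\pi} \int_0^\infty \frac{d \nu_s (k)}{k} .
	\label{sum}
\end{equation}
Each pulse contributes its own maximal angle $4 \theta_j$, and the radiation contributes the integrals. Fatou's lemma applied to \eqref{lim} and \eqref{fac} also gives the usual trace inequalities
\begin{equation}
	4 \sum_j r_j \sin \theta_j + \frac{2}{\pi} \int_0^\infty d \nu \le \frac{E_2}{4} , \qquad
	4 \sum_j \frac{\sin \theta_j}{r_j} + \frac{2}{\pi} \int_0^\infty \frac{d \nu}{k^2} \le \frac{E_1}{2} .
	\label{trace}
\end{equation}

Let us now turn to the time evolution. We use the following local result \cite{SW,PS}: for any $u_0 \in H^2$, the SPE has a unique solution $u \in C ( [0,t_0] , H^2 )$ with $u(\cdot,0) = u_0$, where $t_0 > 0$ depends only on an upper bound for the $H^2$ norm of $u_0$, and this solution conserves \eqref{en}. The symmetry $(x,t) \mapsto (-x,-t)$ gives the same for negative times.

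We have to check that $a(p)$ is conserved at this regularity. By \eqref{spe}, the function $\zeta = \arctan u_x$ is locally $H^1$ in $(x,t)$ and satisfies $\zeta_t - \frac{1}{2} u^2 \zeta_x = u$. Let $x(y,t)$ solve $x_t = - \frac{1}{2} u^2$, with $y$ being the arc length at $t = 0$. This is a $C^1$ change of variables, and $z(y,t) = \zeta ( x(y,t) , t )$ satisfies $z_t = u$. Moreover, $( \ln x_y )_t = - u u_x = ( \ln \cos z )_t$. Hence $x_y = \cos z$ for all $t$, and $z_{ty} = u_x x_y = \sin z$, which means that $U_t - V_y + [U,V] = 0$.

Let $e^{p \ell} S(t)$ be the transfer matrix of $\psi_y = U \psi$ from $y = - \ell$ to $y = \ell$. The zero-curvature relation gives $S_t = V(\ell) S - S V(-\ell)$, and $|S| \le 1$ as in \eqref{mon}. Since $[ \sigma , S ]_{11} = 0$ and $| V - \sigma / 2p | \le |z| / 2r$, we get
\[
	| S_{11} (t) - S_{11} (0) | \le \frac{1}{2r} \int_0^t \bigl( | z ( \ell , t' ) | + | z ( - \ell , t' ) | \bigr) dt' .
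\]
The right-hand side tends to zero as $\ell \to \infty$, by bounded convergence. On the other hand, $S_{11}$ is the value $f_1 (+\infty)$ for the potential $z_y$ cut off outside $[ - \ell , \ell ]$, so $S_{11} \to a(p)$. Thus $a$, $\Theta_\alpha$ and $\Theta$ are conserved.

If $\Theta < \frac{\pi}{2}$, then \eqref{main} gives $|u_x| \le \tan \Theta$, and \eqref{en} gives $\| u_x \|^2 \le ( 1 + \sec \Theta ) E_1$ and $\| u_{xx} \|^2 \le E_2 \sec^5 \Theta$. The $H^2$ norm stays bounded, so the local solution can be continued indefinitely. The same argument applies if $\Theta_\alpha < \frac{\pi}{2}$ for some $\alpha$.

Each $\Theta_\alpha$ is continuous on $H^2$. Indeed, if $u_n \to u$ in $H^2$ and arc length is measured from $x = 0$, then the angles $z_n$ are bounded in $H^1$ and converge to $z$ pointwise. As the values of $E_2$ converge, $z_{n,y} \to z_y$ in $L^2$. Hence $a_n \to a$ locally uniformly, and \eqref{aest} allows dominated convergence in \eqref{tha}. Since $\Theta < \frac{\pi}{2}$ implies $\Theta_\alpha < \frac{\pi}{2}$ for some $\alpha$, we have proved the following.

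\smallskip
\noindent\emph{If $u_0 \in H^2$ and $\Theta [u_0] < \frac{\pi}{2}$, then the solution of the SPE exists for all real $t$, is bounded in $H^2$, and satisfies
\begin{equation}
	| u_x (x,t) | \le \tan \Theta [u_0] \quad \text{for all } x \text{ and } t .
	\label{glob}
\end{equation}
All data in some $H^2$ neighborhood of $u_0$ also give global solutions, with a common bound on their $H^2$ norms.}
\smallskip

This condition contains that of \cite{PS}. Both $\Theta$ and $E = ( E_1 E_2 / 2 )^{1/2}$ are invariant under scalings of $y$, so we may assume $E_2 = 2 E_1$. Adding the inequalities \eqref{trace}, we get $8 \sum \sin \theta_j + \frac{2}{\pi} \int ( 1 + k^{-2} ) \, d \nu \le E$. Hence $4 \sum \theta_j + \frac{2}{\pi} \int d \nu / k \le \frac{\pi}{4} E$. From $\beta^2 \le - 2 \ln |a(ik)|$ and the Cauchy--Schwarz inequality we also get $\frac{2}{\pi} \int \beta \, dk / k \le \sqrt{2E}$. Thus $\Theta \le \frac{\pi}{4} E + \sqrt{2E}$, which is less than $\frac{\pi}{2}$ whenever $E_1 E_2 \le \frac{1}{2}$.

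To show that \eqref{main} is sharp, we need the standard uniqueness property of matrix factorization, in the following form. Let $N$ and $\tilde N$ be bounded analytic $2 \times 2$ matrices in $\Re p > 0$ which tend to $I$ as $p \to + \infty$ and have the same determinant $a$. Suppose that $a$ has finitely many zeros, all simple, and is bounded away from zero outside any neighborhood of them. If the kernels of $N$ and $\tilde N$ agree at these zeros, and $N^* N = \tilde N^* \tilde N$ almost everywhere on the imaginary axis, then $N = \tilde N$. Indeed, $X = N \tilde N^{-1}$ has removable singularities, is bounded, and has unitary boundary values. So $|X| \le 1$ and $\det X = 1$, which makes $X$ unitary everywhere. An analytic unitary matrix is constant, and hence $X = I$.

We also need the classical inverse scattering theorem \cite[Part~One, Ch.~II]{FT}, which for real potentials reads as follows. Take distinct points $p_1 , \dotsc , p_M$ of the form \eqref{pj}, nonzero complex numbers $\gamma_j$, and a Schwartz function $b(k)$ with $|b| < 1$ and $b(-k) = \overline{b(k)}$. Then there is exactly one real Schwartz potential $z_y$ for which $a$ has simple zeros at $p_j$, $\bar p_j$ and no others, $\psi^- = \gamma_j \psi^+$ at $p = p_j$, and $( \psi^+ )^* \psi^- = b(k)$ at $p = ik$. For this potential, $| \psi^\pm | = 1$ and $|a|^2 + |b|^2 = 1$ on the imaginary axis, and $\nu_s = 0$.

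Let $\beta$ be any odd Schwartz function with $0 \le \beta (k) < 1$ for $k > 0$, and choose
\begin{equation}
	b = - i \beta , \qquad \gamma_1 = \dots = \gamma_M = - i .
	\label{ext}
\end{equation}
The reflection $z_y (y) \mapsto - z_y (-y)$ sends $\psi^\pm (y)$ to $\pm J \psi^\mp (-y)$, and hence $b$ to $- \bar b$ and $\gamma_j$ to $- 1 / \gamma_j$. The data \eqref{ext} are invariant, so $z_y$ is odd and $z = \int_{-\infty}^y z_y \, ds$ is a kink-free Schwartz function. Put
\[
	G(p) = \prod_{j=1}^M \frac{p - \bar p_j}{p + p_j} \, \exp \left( \frac{1}{2 \pi} \int_{-\infty}^\infty \frac{\ln ( 1 + \beta (k) )}{p - ik} \, dk \right) , \quad
	\tilde N = G(p) \, v v^* + \overline{G(\bar p)} \, \bar v v^T .
\]
Since $|G(ik)|^2 = 1 + \beta (k)$, we have $\det \tilde N = a$. On the imaginary axis,
\[
	\tilde N^* \tilde N = \begin{pmatrix} 1 & i \beta \\ - i \beta & 1 \end{pmatrix} = N(0,ik)^* N(0,ik) .
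\]
Both $\tilde N$ and $N(0,p)$ annihilate $\bar v$ at $p_j$ and $v$ at $\bar p_j$. By the uniqueness property, $N(0,p) = \tilde N (p)$, so $F(0,p) = G(p)$. As $p$ runs along the real axis from $\infty$ to $0$, the argument of the $j$th factor of $G$ gains $2 \theta_j$, and that of the exponential gains $\frac{1}{\pi} \int_0^\infty \artanh \beta \, dk / k$. By \eqref{inc} and \eqref{sum}, $z(0) = \Theta$.

\smallskip
\noindent\emph{For any such $\beta$ and $p_1 , \dotsc , p_M$, the number $\Theta$ is exactly the maximum of $|z|$ over all $H^1$ profiles with the corresponding coefficient $a(p)$.}
\smallskip

Now let us see what this gives for the multi-pulse solutions. They are obtained by \eqref{tr} from the multi-breather solutions of the SGE \cite{H,M1,M2},
\begin{equation}
	z = 4 \arg \tau , \qquad \tau = \sum_{A \subset \{ 1 , \dotsc , 2M \}} \ \prod_{j \in A} \bigl( i e^{\xi_j} \bigr) \prod_{\substack{j,l \in A \\ j < l}} \left( \frac{p_j - p_l}{p_j + p_l} \right)^2 ,
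	\label{tau}
\end{equation}
where $\xi_j = p_j y + t / p_j + \xi_{j0}$, $p_{M+j} = \bar p_j$ and $\xi_{M+j} = \bar \xi_j$. These are the reflectionless solutions with simple zeros $p_j$, $\bar p_j$ \cite{AKNS}: they are Schwartz functions of $y$ with $b = 0$, and all values of the $\gamma_j$ occur as the complex phases $\xi_{j0}$ vary. For them $\Theta = 4 \sum \theta_j$, and the two preceding results on $\max |z|$ give the exact criterion.

\smallskip
\noindent\emph{The $M$-pulse solution of the SPE with parameters $m_j = \sin \theta_j$ is single-valued and nonsingular for all values of its phases if and only if}
\begin{equation}
	\arcsin m_1 + \dots + \arcsin m_M < \tfrac{\pi}{8} .
	\label{crit}
\end{equation}

For $M = 1$ this is the condition $m < m_{\mathrm{cr}}$ of \cite{SS2}. The scales $r_j$ do not enter \eqref{crit}. By \eqref{trace}, $E_1 E_2 \ge 128 m_1 m_2 r_1 / r_2$, so the product $E_1 E_2$ is unbounded on the set $\Theta < \frac{\pi}{2}$.

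The condition \eqref{mat} does not imply \eqref{crit} for any $M \ge 2$, as the choice $\theta_j = \pi / 8M$ shows. A counterexample can also be checked directly from \eqref{tau}. Write $i e^{\xi_j} = c_j \prod_{l \ne j} ( p_l + p_j ) / ( p_l - p_j )$, so that $c_{M+j} = - \bar c_j$. Then
\[
	\tau = \frac{\det \bigl( p_j^{\,n} + c_j ( - p_j )^n \bigr)}{\det \bigl( p_j^{\,n} \bigr)} , \qquad 1 \le j \le 2M , \quad 0 \le n \le 2M - 1 ,
\]
as one sees by expanding the numerator into Vandermonde determinants. Choose the phases so that $c_1 = \dots = c_M = 1$ at $y = t = 0$. The first $M$ rows of the numerator then contain only even powers, and the other rows only odd powers. So the numerator is $\pm 4^M \prod_{j < l \le M} | p_l^2 - p_j^2 |^2 \prod_{j \le M} \bar p_j$, while the denominator is a nonzero real multiple of $i^M$. Since $i \bar p_j = r_j e^{i \theta_j}$, we get $z(0,0) \equiv 4 \sum \theta_j \pmod{4 \pi}$.

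Take $p_1 = 0.1 + 0.5 i$ and $p_2 = 0.16 + 0.8 i$, the values used with other phases in \cite{M2,K}. Here $\tan \theta_1 = \tan \theta_2 = \frac{1}{5}$, so \eqref{mat} holds. With our phases, however, Machin's formula gives
\[
	z(0,0) = 8 \arctan \tfrac{1}{5} = \tfrac{\pi}{2} + 2 \arctan \tfrac{1}{239} , \qquad x_y (0,0) = - \tfrac{239}{28561} ,
\]
and the solution is multi-valued.

The multi-pulse solutions also show that the threshold $\frac{\pi}{2}$ for the Cauchy problem is the best possible. Given $\Theta_0 \ge \frac{\pi}{2}$, take $M$ so large that $\theta = \Theta_0 / 4M < \frac{\pi}{8}$. Take all $\theta_j = \theta$, distinct $r_j$, and the data \eqref{ext} with $\beta = 0$ at $t = 0$. Any sequence $( y_n , t_n )$ with $t_n \to - \infty$ has a subsequence along which at most one of $\Re \xi_1 , \dotsc , \Re \xi_M$ is bounded and the others tend to $\pm \infty$. Along a further subsequence, $\tau$ divided by a positive factor tends to $1$ or to a one-pulse expression $1 + 2 i \Re e^{\xi} + | e^{\xi} |^2 \cot^2 \theta$, whose argument is at most $\theta$ in modulus. As $z$ is continuous in $y$ and vanishes at infinity, $\limsup_{t \to - \infty} \max_y |z| \le 4 \theta$. So the profile $u$ is smooth and belongs to $H^2$ at large negative times, whereas $z(0,0) = \Theta_0$.

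\smallskip
\noindent\emph{For every $\Theta_0 \ge \frac{\pi}{2}$ there are smooth $H^2$ data with $\Theta = \Theta_0$ and arbitrarily small slope for which $u_x$ becomes infinite in finite time.}
\smallskip

Finally, we return to the single pulse. Fix $0 < m < m_{\mathrm{cr}}$, and let $\mathcal{P} \subset H^2$ be the set of profiles of the pulse solution at all times and with all shifts of $x$. For these profiles,
\[
	a(p) = B(p) := \frac{p^2 - 2 m p + 1}{p^2 + 2 m p + 1} , \qquad p_1 = m + i \sqrt{1 - m^2} ,
\]
and \eqref{lim} gives $E_2 = 16 m$ and $E_1 = 8 m$. We already know that data close to $\mathcal{P}$ give global solutions. To show that these solutions stay close to $\mathcal{P}$, we use the idea of characterizing solitons as minimizers in a trace inequality, as was done for the NLSE and the modified KdV equation in \cite{KT} and for the KdV equation in \cite{KV}; see \cite{AlM} for an earlier approach to the stability of breathers.

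The pulse is periodic in a moving frame, so $\mathcal{P}$ is compact up to shifts of $x$. It is therefore enough to take solutions $u_n$ with $u_n (\cdot,0) \to P \in \mathcal{P}$ in $H^2$ and arbitrary times $t_n$, and to show that a subsequence of $w_n = u_n (\cdot,t_n)$ converges after shifts to an element of $\mathcal{P}$. By the results above, the $w_n$ are bounded in $H^2$, their values of $E_0$ and $E_2$ tend to those of $P$, and their coefficients $a_n$ tend to $B$ locally uniformly. By Hurwitz's theorem, $a_n$ has a zero $q_n \to p_1$. Shift $x$ and $y$ so that the modulus of the corresponding decaying solution $\psi_n$ is largest at $x = y = 0$, and normalize this maximum to $1$.

Along a subsequence, $\psi_n (0)$ converges and $w_n \to w$ weakly in $H^2$. The angles $z_n$ then converge to the angle $z$ of $w$, locally uniformly and weakly in $H^1$. The vectors $R ( - z_n / 2 ) \psi_n$ solve linear systems with the matrices $\frac{1}{2} q_n R ( - z_n ) \sigma$, so they converge locally uniformly. Thus $\psi_y = U \psi$ has a nonzero bounded solution for the limit $z$ and $p = p_1$. This forces $a(p_1) = 0$ for $w$. Otherwise $\psi^\pm$ would form a basis with $|f| , |g| \ge |a(p_1)| > 0$, and every nonzero combination of them would be unbounded.

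Now \eqref{trace} gives $E_2 [w] \ge 16 m = \lim E_2 [w_n]$. Hence the weak convergence $z_{n,y} \to z_y$ in $L^2$ is strong, and $a = B$ for $w$. On the imaginary axis, the boundary values of $N$ have columns of length at most $1$ and determinant of modulus $1$, so they are unitary. Shifts of $y$ and $t$ in \eqref{br} produce every value of $\gamma_1$. By the uniqueness property, $N(y,p)$ coincides for each $y$ with the matrix of the breather which has the same $\gamma_1$ as $w$. Letting $p \to 0$ in \eqref{ends}, we see that $z$ is this breather, so $w \in \mathcal{P}$.

It follows that $E_0 [w_n] \to E_0 [w]$, so $w_n \to w$ in $L^2$ and, by interpolation, $w_{n,x} \to w_x$ uniformly. The convergence of $E_2$ in \eqref{en}, together with weak convergence, then gives $w_{n,xx} \to w_{xx}$ in $L^2$. This proves the orbital stability of the pulse in its whole nonsingular range.

\smallskip
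\noindent\emph{For every $m < m_{\mathrm{cr}}$ and $\varepsilon > 0$ there is $\delta > 0$ such that, if $\dist_{H^2} ( u_0 , \mathcal{P} ) < \delta$, then the solution of the SPE is global and $\dist_{H^2} ( u(\cdot,t) , \mathcal{P} ) < \varepsilon$ for all $t$.}
\smallskip

We do not claim that every solution with $\Theta \ge \frac{\pi}{2}$ breaks, since its components need not meet with the extremal phases \eqref{ext}. For this reason, the question raised in \cite{SS2}, whether the SPE admits a solitary wave packet shorter than the critical pulse, is not settled here.

To summarize, the angle of inclination of any $H^2$ solution of the short pulse equation is bounded by the conserved quantity $\Theta$ \eqref{main}. Solutions with $\Theta < \frac{\pi}{2}$ remain single-valued and nonsingular for all time, and this threshold is sharp. For multi-pulse solutions it becomes the exact condition \eqref{crit}. For a single pulse it becomes $m < \sin \frac{\pi}{8}$, and every such pulse is orbitally stable.

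\end{document}
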